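# Null controllability in the long run: when square-root staffing can be beaten

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critically loaded many-server network is null controllable if some policy keeps its buffers empty. With exponential service this can happen on finite time intervals, but it is regarded as impossible in the long run, where a system of size $n$ is expected to need order $\sqrt n$ spare servers. We determine the long-run behavior of parallel server networks with any numbers of classes and pools, under preemptive policies, for a family of service laws containing all phase-type laws.

Let $\Delta$ be the number of spare servers. If some class with a nonexponential law is shared between two pools of different speeds, the least achievable fraction of time with a waiting customer is, up to constant factors, $e^{-\Theta(\Delta)}$, uniformly in $n$. In every other network it is $e^{-\Theta(\Delta^2/n)}$. In the first case a bounded number of spare servers therefore meets any fixed delay target. If only about $k$ transfers per customer are allowed, the number needed is of exact order $(n/k)^{1/3}$.

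*Key words:* multiclass queueing systems, heavy traffic, scheduling and routing, null controllability, safety staffing.

## 1. Introduction

This paper asks how many spare servers a large parallel server network needs in order to operate, most of the time and forever, with nobody waiting. The classical answer is order $\sqrt n$ for a system of size $n$. We find exactly when this answer is correct, and what replaces it when it is not.

The model has several customer classes and several pools of identical servers. The speed of service depends on the class and the pool. A controller assigns customers to servers and may move them during service. The network is critically loaded in the sense of the static allocation problem of Harrison and López [12], and the activities used by the solution of that problem, called *basic*, form a tree.

The square-root rule was made precise for the $M/M/n$ queue by Halfin and Whitt [11]. It underlies the staffing theory of [8] and has been carried over to general service times [9], heterogeneous servers [1] and networks [13]. It also sets the scale on which scheduling problems are studied, from [3] to the recent computational work [2].

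Atar, Mandelbaum and Shaikhet [5] found an exception, which they named *null controllability*. By using nonbasic activities, some critically loaded networks with exponential service can keep all buffers empty on a finite time interval. Atar and Shaikhet [6] showed that a weak form, in which the time spent with a nonempty buffer tends to zero, follows from *throughput sub-optimality* of the fluid model. Shaikhet [15] proved the converse for two classes or two pools.

Whether the effect can last is a separate question. Stolyar and Tezcan [16] showed, for exponential service, that stationary mean queue lengths are in general of order at least $\sqrt n$ in the Halfin–Whitt regime, even in null controllable networks. Accordingly, [15] describes the phenomenon as confined to finite horizons. It also does not expect it under the heavier loads of the nondegenerate slowdown regime [4].

We show that this picture depends on the exponential law. Call a network *storing* if some class has a nonexponential service requirement and two basic activities of different speeds. With two or more pools some class always has two basic activities, so this is the typical case.

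In a storing network, any spare capacity $\Delta\to\infty$, however slowly growing, suffices to make the long-run fraction of time with a waiting customer vanish. Order $\log n$ spare servers make the unscaled mean queue length vanish. In all other networks, throughput sub-optimal or not, that fraction can vanish only if $\Delta/\sqrt n\to\infty$. Theorem 2.4 gives matching exponential bounds in both cases. Theorem 2.5 shows that the gain does not depend on moving customers very often: with a bounded mean number of transfers per customer, the square root becomes a cube root. To our knowledge these results are new even for one class and two pools.

Several ingredients come from earlier work. Exchanging customers between pools to alter the departure rate is the mechanism of [5]. Here the exchanged customers belong to the same class, so no capacity is lost. Adding artificial customers to obtain independent renewal processes is a device of Gamarnik and Goldberg [9]. Passing fluctuations from the leaves of the tree to a root resembles the priority rule of Stolyar and Yudovina [17]. Our drift estimates are in the style of Hajek [10].

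Section 2 contains the model and the results. The upper bounds are proved in Section 3, which opens with an outline, and the lower bounds in Section 4. Section 5 discusses the assumptions.

*Notation.* We write $x^\pm$ for positive and negative parts and $\pi(\varphi)=\int\varphi\,d\pi$. The letters $c,C$ denote positive constants that depend only on the limiting data $(\lambda,\nu,\mu,F)$ and may change from line to line. Estimates are asserted for all large $n$. For a process $G$ let
$$\langle G\rangle_T=\frac1T\int_0^T\mathbb E\,G(t)\,dt ,$$
and identify an event with its indicator. A relation between averages $\langle\cdot\rangle$ means the same relation between the $\langle\cdot\rangle_T$, up to a term that vanishes as $T\to\infty$ with $n$ fixed.

## 2. The model and the main results

### 2.1. Original model

There are $I$ classes $i\in\mathcal I$ and $J$ pools $j\in\mathcal J$. In the $n$th system, pool $j$ has $N_j^n$ servers and class $i$ arrives as a Poisson process of rate $\lambda_i^n$. Each class-$i$ customer has a service requirement with distribution function $F_i$ and mean $1$. Arrival processes and requirements are mutually independent, and the system starts empty.

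A server of pool $j$ works on class $i$ at speed $\mu_{ij}\ge0$. The pair $(i,j)$ is an *activity* if $\mu_{ij}>0$. The *age* of a customer is the amount of service it has received, and it leaves when its age reaches its requirement. For exponential $F_i$ these are the service dynamics of [5, 6, 15].

**Assumption 2.1.** For each $i$, the tail $\bar F_i=1-F_i$ is positive, $F_i$ has a bounded Lipschitz hazard rate $h_i$, and the mean residual requirement $R_i(a)=\bar F_i(a)^{-1}\int_a^\infty\bar F_i(u)\,du$ is bounded.

Every phase-type law without an atom at zero qualifies. Indeed, $h_i$ and $R_i$ are then linear functions of the conditional distribution of the phase, which has a bounded derivative. Put $\pi_i(da)=\bar F_i(a)\,da$. We have
$$R_i(0)=\pi_i(h_i)=1,\qquad R_i'=h_iR_i-1,\qquad R_i\ge c,\qquad \frac{\bar F_i(a+u)}{\bar F_i(a)}\le Ce^{-cu}. \tag{2.1}$$
The last bound follows by iterating Markov's inequality.

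A *policy* assigns, at each time, some of the customers present to distinct servers along activities. The assignment is right-continuous and piecewise constant. It is adapted to the observed history $\mathcal F_t$, which may include independent randomization. Thus the controller knows ages but not requirements. Given $\mathcal F_t$, the residual requirements are independent, and a class-$i$ customer of age $a$ served at speed $v$ leaves at rate $vh_i(a)$.

A *transfer* is the removal of an unfinished customer from a server, to another server or to the buffer. The *transfer rate* is the upper limit, as $T\to\infty$, of the expected number of transfers in $[0,T]$ divided by $T$.

Let $X_i$ be the number of class-$i$ customers present and $\Psi_{ij}$ the number of them served in pool $j$. Let $Z_j$ be the number of idle servers in pool $j$, and $Q$ the total number of customers not in service. Put $N=\sum_jN_j^n$ and $\Lambda=\sum_i\lambda_i^n$. Define
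$$p^n=\inf\ \limsup_{T\to\infty}\langle Q>0\rangle_T,\qquad q^n=\inf\ \limsup_{T\to\infty}\langle Q\rangle_T,$$
with infima over all policies. Let $p^n(k)$ be the first infimum restricted to policies with transfer rate at most $kn$. The statement $p^n\to0$ is the long-run form of weak null controllability.

### 2.2. Static fluid model and storing networks

The next assumption is the heavy traffic and resource pooling condition used in [5, 15].

**Assumption 2.2.** We have $\lambda_i^n/n\to\lambda_i>0$ and $N_j^n/n\to\nu_j>0$. The problem of minimizing $\rho$ over $\psi\ge0$, indexed by the activities, subject to
$$\sum_j\mu_{ij}\psi_{ij}=\lambda_i,\qquad \sum_i\psi_{ij}\le\rho\nu_j,$$
has a unique solution $(\psi^*,\rho^*)$. It satisfies $\rho^*=1$ and $\sum_i\psi^*_{ij}=\nu_j$ for all $j$. The basic activities, those with $\psi^*_{ij}>0$, form a spanning tree on $\mathcal I\cup\mathcal J$.

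The tree determines positive prices $y_i,z_j$ with $y_i\mu_{ij}=z_j$ on basic activities and $\sum_jz_j=1$. The *spare capacity* is
$$\Delta=\Delta^n=\sum_jz_jN_j^n-\sum_iy_i\lambda_i^n ;$$
compare the safety staffing parameter of [13]. Assumption 2.2 gives $\Delta=o(n)$. Throughout we take $\Delta\ge0$.

For every $\theta\in\mathbb R_+^{J}$ with $z\cdot\theta=\Delta$, the equations
$$\sum_j\mu_{ij}\psi_{ij}=\lambda_i^n,\qquad \sum_i\psi_{ij}=N_j^n-\theta_j \tag{2.2}$$
have a unique solution supported on the tree, and $\psi/n\to\psi^*$. To see this, choose a root pool and solve from the leaves upward. The equation at the root then follows by weighting the others with the prices. The choice $\theta_j\equiv\Delta$ shows that $\Delta$ is the number of spare servers per pool.

We also have
$$y_i\mu_{ij}<z_j\quad\text{for every nonbasic activity.} \tag{2.3}$$
Otherwise, placing a small mass on $(i,j)$ and solving on the tree in the same way would give a second solution of the allocation problem.

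**Definition 2.3.** The network is *storing* if there is a class $i_0$ with nonexponential $F_{i_0}$ and two basic activities $(i_0,j_0)$, $(i_0,j_1)$ such that $\mu_{i_0j_0}\ne\mu_{i_0j_1}$.

### 2.3. The main results

Assumptions 2.1 and 2.2 are in force from now on.

**Theorem 2.4.** *For all large $n$ the following hold.*

*(1) If the network is storing, then*
$$ce^{-C\Delta}\le p^n\le Ce^{-c\Delta}.$$
*If, moreover, $\Delta$ exceeds a suitable constant, then $cne^{-C\Delta}\le q^n\le Cne^{-c\Delta}$.*

*(2) If the network is not storing, then*
$$ce^{-C\Delta^2/n}\le p^n\le Ce^{-c\Delta^2/n}.$$

In particular, in the Halfin–Whitt regime $\Delta\sim\beta\sqrt n$ with $\beta>0$, the network is null controllable in the long run if and only if it is storing. In a storing network the boundary of null controllability is the nondegenerate slowdown regime $\Delta=O(1)$.

**Theorem 2.5.** *Let the network be storing. There is a constant $k_0\ge1$ such that, for all large $n$ and all $k_0\le k\le n$,*
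$$p^n(k)\le C\exp\Big(-c\min\big\{\Delta,\ (k\Delta^3/n)^{1/2}\big\}\Big),$$
*while $p^n(k)\ge c$ whenever $\Delta\le c(n/k)^{1/3}$.*

So for each sufficiently small fixed delay target, the spare capacity required is of exact order $(n/k)^{1/3}$.

**Example.** Take one class and two pools, with speeds $1$ and $2$, $\nu=(1,1)$ and $\lambda=3$. The fluid model is throughput optimal and has no nonbasic activity. With exponential requirements, a small delay target needs order $\sqrt n$ spare servers. With nonexponential Erlang or hyperexponential requirements it needs order $n^{1/3}$ when $k=k_0$, and order $1$ when transfers are unrestricted.

In the other direction, the throughput sub-optimal examples of [6, 15] are exponential and hence not storing. They obey the square-root rule in the long run.

## 3. Proof of the upper bounds

### 3.1. Intuition and preparations

We say that $G$ has drift $\mathcal DG$ if $G(t)-\int_0^t\mathcal DG$ is a martingale. Then $\langle\mathcal DG\rangle\ge0$ if $G\ge0$, and $\langle\mathcal DG\rangle=0$ if $G$ is bounded.

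Call $G$ *regular* if it jumps only at arrivals and completions, by at most $C$, and satisfies $|\dot G|\le Cn$ between jumps. Arrivals and completions have total rate at most $Cn$. For $f$ with locally Lipschitz derivative,
$$\mathcal Df(G)=f'(G)\,\mathcal DG+\sum(\text{rate})\big[f(G+x)-f(G)-xf'(G)\big], \tag{3.1}$$
where the sum runs over the possible jumps $x$ of $G$. We call this sum the *second-order term*.

The *workload* $W$ is the sum of $y_iR_i(a)$ over the customers present, where $i$ is the class and $a$ the age. It is regular, and it is comparable to the number of customers. By (2.1), a customer served at speed $v$ contributes $y_iv(R_i'-h_iR_i)=-y_iv$ to its drift. Hence
$$\mathcal DW=U-\Delta,\qquad U=\sum_jz_jZ_j+\sum_{(i,j)\text{ nonbasic}}(z_j-y_i\mu_{ij})\Psi_{ij}\ge0. \tag{3.2}$$

The construction rests on four observations.

- By (3.2), $W$ wanders over a range of order $n/\Delta$ under any policy. If the buffers are to stay empty, the customers in service must absorb these fluctuations.
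- In a storing network we can give the fast servers to the class-$i_0$ customers with high hazard rates, or to those with low hazard rates. The choice changes the departure rate and leaves $U$ unchanged. It holds the number of customers just below $N$, while the surplus workload is stored in their ages.
- Prolonged use of this control would distort the ages in a way that is hard to analyze. We therefore use three groups of customers in rotation, and periodically undo each group's distortion while the other two take over.
- The rest of the network can be kept fully busy, with its fluctuations passed along the tree to these groups.

The parameter $s$ below is the size of the part of the system that is used for storage.

**Proposition 3.1.** *Let the network be storing. There is $C_*\ge1$ such that, for all large $n$ and all $s$ with*
$$\sqrt{n\Delta}\le s\le n,\qquad s\Delta\ge C_*n, \tag{3.3}$$
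*some policy has transfer rate at most $Cs^2/\Delta$ and satisfies*
$$\langle Q>0\rangle\le Ce^{-cs\Delta/n},\qquad \langle Q^2\rangle\le Cn^2.$$

Note that (3.3) implies $s\ge n^{2/3}$ and $\Delta/s\le\sqrt{\Delta/n}\to0$.

### 3.2. The policy

Take $i_0,j_0,j_1$ from Definition 2.3. Write $h,R,\pi,y$ for $h_{i_0},R_{i_0},\pi_{i_0},y_{i_0}$, and write the two speeds as $\bar v\pm\gamma$ with $\gamma>0$. Fix $\kappa>0$ with $6\kappa<\min(\psi^*_{i_0j_0},\psi^*_{i_0j_1})$. Set
$$\delta=\min_{x\in\mathbb R}\pi(|h-x|),\qquad \Gamma=2\kappa\gamma\delta .$$
Since $h$ is continuous and not constant, $\delta>0$.

The policy has two small parameters $\tau$ and $\varepsilon$, which will be fixed in this order in terms of the data. It also has an integer parameter $b\in[1,\Delta+1]$. In Sections 3.2 and 3.3 the constants implied by $O(\cdot)$ do not depend on $\tau$ or $\varepsilon$, whereas $c,C$ may.

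**Streams.** Root the tree at $j_0$ and write $\mathrm{pa}(\cdot)$ for the parent of a vertex. For a pool $j$ at distance $2r$ from the root put $\varepsilon_j=\varepsilon^{r+1}$, and put $\varepsilon_*=\varepsilon^{J+1}$. Let $\bar\mu$ and $\underline\mu$ be the largest and smallest basic speeds.

Let $\psi$ solve (2.2) with $\theta_j=0$ for $j\ne j_0$. It allots the arrival rate $\mu_e\psi_e$ to each basic activity $e$. By independent random labelling, split the arrivals into the following Poisson streams.

1. The *storage stream* has class $i_0$ and rate $6\kappa\bar vs$. It takes the rate $3\kappa\mu_es$ from each of $e=(i_0,j_0)$ and $e=(i_0,j_1)$.
2. For each pool $j\ne j_0$ there is a *filler stream* of class $i=\mathrm{pa}(j)$ and rate $4\bar\mu\varepsilon_js$. It takes $\mu_{ij}\varepsilon_js$ from $(i,j)$ and the rest from $(i,\mathrm{pa}(i))$. Its *cap* is $\lceil8(\bar\mu/\underline\mu)\varepsilon_js\rceil$.
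3. What remains on a basic activity $e$ is its *rigid stream*. Write its rate as $\mu_e\bar\psi_e$, which is positive for small $\varepsilon$. Its cap is $\lceil\bar\psi_e+\varepsilon_*s\rceil$.

An arrival that finds the population of its stream at the cap is *diverted*. For each class $i$, one server of pool $\mathrm{pa}(i)$ is reserved to serve diverted customers in order of arrival. They no longer count as members of their streams.

**Pools.** Set aside $\lfloor3\kappa s\rfloor$ servers of pool $j_1$. Rigid customers are always served along their own activity. Now proceed from the leaves to the root. Let $S_j$ count the servers of pool $j$ that are not reserved, not set aside, and not taken by rigid customers or by filler customers sent from lower pools.

For $j\ne j_0$, put as many customers of filler stream $j$ as possible on these $S_j$ servers. Send the others to be served in pool $\mathrm{pa}(\mathrm{pa}(j))$.

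By construction,
$$N_j^n-\sum_i\bar\psi_{ij}=\begin{cases}3\kappa s\,1\{j=j_1\}+\varepsilon_js+O(\varepsilon\varepsilon_js),&j\ne j_0,\\ 3\kappa s+\Delta/z_{j_0}+O(\varepsilon^2s),&j=j_0.\end{cases}$$
Lower pools send $O(\varepsilon\varepsilon_js)$ customers to pool $j$, and $\varepsilon_*\le\varepsilon\varepsilon_j$. Hence, for small $\varepsilon$, we always have
$$S_j\ge0\quad(j\ne j_0),\qquad S_{j_0}\ge(3\kappa-\varepsilon)s. \tag{3.4}$$
So the rule is feasible, and rigid and filler customers never wait. If every rigid stream $e$ has at least $\bar\psi_e-\varepsilon_*s$ customers, then also
$$S_j\le2\varepsilon_js\quad(j\ne j_0),\qquad S_{j_0}\le(3\kappa+\varepsilon)s. \tag{3.5}$$

**The storage unit.** The storage stream is served by the *unit*, which consists of the servers set aside in pool $j_1$ and the $S_{j_0}$ remaining servers of pool $j_0$.

Initially the unit holds $X_{\min}=\lfloor(6\kappa-3\varepsilon)s\rfloor$ *dummy* customers of class $i_0$. Whenever a departure would bring its population below $X_{\min}$, a new dummy is added. Dummies are simulated by the controller, and a server assigned to one is in reality idle. In the rest of Section 3 we count dummies as customers, which can only increase the queue and the number of transfers.

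The unit has $6m$ *slots*, where $m=\lceil(\kappa+\varepsilon)s\rceil$. A customer takes a vacant slot as soon as one is available, in order of arrival, and keeps it until departure. Only customers in slots are served. The age $a_l$ of slot $l$ is the age of its occupant, or $0$ if it is vacant.

Each slot *requests* a fast or a slow server, by a rule given below under which there are always $3m$ requests of each kind. As many requests of occupied slots as possible are granted. The remaining servers of the unit are then given, as far as possible, to the remaining occupied slots. Let $v_l$ be the actual speed of slot $l$, taken to be $0$ if it is vacant or unserved. By (3.4) and the choice of $X_{\min}$,
$$\text{at all times, only }O(\varepsilon s)\text{ slots do not run at their requested speed.} \tag{3.6}$$

**Requests.** Let
$$Y=(\text{number of nondiverted customers in the network})-(N-I)+2b.$$
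A *signal* is *low* when $Y\le0$ and *high* when $Y\ge b$. In between it keeps its last value.

Divide the slots into three *groups* $g=0,1,2$, each made of two fixed *halves* of $m$ slots. In each group, $m$ slots are designated *leaders*, arbitrarily at time $0$. Group $g$ has a *charge* $\sigma_g\in[0,\tau]$, initially $0$, and runs in one of three modes.

- In mode $\dot\sigma_g=1$, the leaders request fast servers and the other slots request slow ones.
- In mode $\dot\sigma_g=-1$, these requests are reversed.
- In mode $\dot\sigma_g=0$, one half requests fast servers and the other slow ones. The halves change roles each time the group has accumulated another $\varepsilon$ time units in this mode.

During the *epoch* $[r\tau,(r+1)\tau)$, group $r\bmod3$ *rests* and the other two are *active*. When the signal is high, an active group uses mode $1$ if $\sigma_g<\tau$ and mode $0$ otherwise. In all other cases a group uses mode $-1$ if $\sigma_g>0$ and mode $0$ otherwise.

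At the end of its rest a group has charge $0$. This is a *ranking time* of the group: its $m$ slots with the largest values of $h(a_l)$ become the new leaders. The ranking times of a group are deterministic and $3\tau$ apart.

### 3.3. The key estimate

We first show that the ages are close to equilibrium at ranking times, whatever the signal has done.

**Lemma 3.2.** *Given $\tau,\zeta>0$ and a bounded Lipschitz function $\varphi$, there are $L_0$ and $\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $H$ is a half of a group and $t_0\ge L_0$ is a ranking time of that group, then*
$$\mathbb P\Big(\Big|\sum_{l\in H}\varphi(a_l(t_0))-\kappa s\,\pi(\varphi)\Big|>\zeta s\ \Big|\ \mathcal F_{t_0-L_0}\Big)\le Ce^{-cs}.$$

*Proof.* A customer has received no service when it enters a slot. We may therefore draw its requirement at that moment from an i.i.d. sequence attached to the slot. Let $\alpha_l(u)$ be the age of slot $l$ after it has received $u$ units of service counted from time $t_0-L_0$. Given $\mathcal F_{t_0-L_0}$, the $\alpha_l$ are independent age processes of renewal processes with lifetime law $F_{i_0}$.

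By the key renewal theorem, $\mathbb E\varphi(\alpha_l(u))\to\pi(\varphi)$ as $u\to\infty$ when the initial age is $0$. The time to the first renewal has bounded mean, so the convergence is uniform in the initial age. Choose a multiple $L_0$ of $3\tau$ so that the error at $u=\bar vL_0$ is at most $\zeta/(8\kappa)$. For small $\varepsilon$, Hoeffding's inequality gives
$$\Big|\sum_{l\in H}\varphi(\alpha_l(\bar vL_0))-\kappa s\,\pi(\varphi)\Big|\le\zeta s/2$$
outside an event of conditional probability at most $Ce^{-cs}$.

Now $a_l(t_0)=\alpha_l(T_l)$, where $T_l$ is the service the slot actually receives during $[t_0-L_0,t_0]$. Between consecutive ranking times a group spends equal times in modes $1$ and $-1$. The time spent in mode $0$ is divided equally between the two roles, up to $\varepsilon$. So each slot requests $\bar vL_0+O(\varepsilon)$ units of service in total. By (3.6),
$$\sum_{l\in H}|T_l-\bar vL_0|=O\big(\varepsilon(1+L_0)s\big)$$
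on every sample path. Thus $|T_l-\bar vL_0|\le\sqrt\varepsilon$ for all but $O(\sqrt\varepsilon(1+L_0)s)$ slots.

Consider the events that $\alpha_l$ has a renewal within $\sqrt\varepsilon$ of $\bar vL_0$. They are conditionally independent, and each has probability $O(\sqrt\varepsilon)$ because $h$ is bounded. Only $O(\sqrt\varepsilon s)$ of them occur, outside an event of probability at most $Ce^{-cs}$.

For every slot in neither exceptional set, $|\alpha_l(T_l)-\alpha_l(\bar vL_0)|\le\sqrt\varepsilon$. Taking $\varepsilon_0$ small finishes the proof. $\square$

For the rest of Section 3, $W$ is the workload of the nondiverted customers and $D$ is their total completion rate. Put
$$V_0=\frac{W-w^*}{y},\qquad w^*=\sum_{(i,j)\text{ basic}}y_i\bar\psi_{ij}\pi_i(R_i)+6\kappa sy\,\pi(R).$$
Let $\mathcal G_t$ be the event that the following hold at time $t$:

(a) No stream is at its cap, (3.5) holds, and every unreserved server outside the unit is busy.

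(b) $\big|D-\Lambda-\Gamma s\sum_g\dot\sigma_g\big|\le\Gamma s/2$.

(c) $\big|V_0-Y-\Gamma s\sum_g\sigma_g\big|\le\Gamma\tau s/8$.

Property (b) says that the modes control the departure rate. Property (c) says that the charges measure the stored workload.

**Lemma 3.3.** *One can fix $\tau$ so that, for every sufficiently small $\varepsilon$, there is $L=C\log n$ with*
$$\mathbb P(\mathcal G_t^c\mid\mathcal F_{t-L})\le Ce^{-cs^2/n},\qquad t\ge L.$$

*Proof.* Call an event *likely* if its complement satisfies such a conditional bound. Since $s\ge s^2/n\ge n^{1/3}$, a bound $Ce^{-cs}$ suffices, and powers of $n$ can be absorbed. We take $\varepsilon\le\tau^2$.

*Step 1: rigid and filler streams.* Compare a rigid stream with the infinite-server system of the same speed that has the same customers at time $t-L$ and accepts all later arrivals.

By (2.1), we can choose $L=C\log n$ so that, at any time in $[t-L/2,t]$, the expected number of customers in that system who have been present for more than $L/2$ is at most $1$. Their number is a sum of independent Bernoulli and Poisson variables. The ages of the other customers form a Poisson process of intensity $\bar\psi_e\bar F_i(a)\,da$ on $[0,\mu_eL/2]$.

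By Chernoff's bound, at each such time the population is likely to be below the cap. Integrating against the arrival rate, it is likely that nobody is diverted during $[t-L/2,t]$. In that case the stream and the comparison system differ at time $t$ only in the old customers. A second application of Chernoff's bound shows that, for $\varphi\in\{1,h_i,R_i\}$, it is likely that
$$\Big|\sum\varphi(\text{age})-\bar\psi_e\pi_i(\varphi)\Big|\le\varepsilon_*s/2, \tag{3.7}$$
where the sum runs over the stream at time $t$.

For filler stream $j$, the same comparison at speed $\underline\mu$ shows that it is likely to be below its cap at time $t$, with no diversion in $[t-L/2,t]$. It then contains all the arrivals of that interval who would still be present if served at speed $\bar\mu$. Their number is Poisson with mean at least $3\varepsilon_js$, so it is likely to exceed $2\varepsilon_js$. Together with (3.7) and (3.5), this gives (a).

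*Step 2: one group.* Let $t_0\in(t-3\tau,t]$ be the last ranking time of group $g$. Apply Lemma 3.2 with $\zeta=\tau^2$ to the functions $h$, $R$ and $|h-x|$, where $x$ runs through a finite grid of mesh $\tau$ in $[0,\sup h]$. This restricts $\varepsilon$ in terms of $\tau$. For large $n$ we have $L\ge L_0+3\tau$, so all the resulting estimates are likely.

The leaders are chosen by splitting at a median. Therefore, at time $t_0$,
$$\sum_{\text{leaders}}h(a_l)-\sum_{\text{others}}h(a_l)=\min_x\sum_{l\in g}|h(a_l)-x|=2\kappa\delta s+O(\tau s).$$
Also, the sum of $h(a_l)$ over each half is $\kappa s+O(\tau s)$.

It is likely that the group has only $O(\tau s)$ completions in $[t_0,t]$. The ages of the other slots change by $O(\tau)$, and $h$ is Lipschitz. Hence the estimates for the leaders' advantage and for the halves hold throughout $[t_0,t]$. Using (3.6), in each of the three modes we get
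$$\sum_{l\in g}v_lh(a_l)=2\kappa\bar vs+\Gamma s\dot\sigma_g+O(\tau s),\qquad \sum_{l\in g}v_l=2\kappa\bar vs+O(\varepsilon s) \tag{3.8}$$
on $[t_0,t]$.

A slot returns to age $0$ at a completion. By (2.1), the drift of $\sum_{l\in g}R(a_l)$ is therefore $\sum_{l\in g}v_l(h(a_l)-1)$. The martingale part has bounded jumps at rate $O(s)$. By Bernstein's inequality, its increment over $[t_0,t]$ is likely to be at most $\tau^2s$ in absolute value. Integrating (3.8), and using $\sigma_g(t_0)=0$, we obtain
$$\sum_{l\in g}R(a_l(t))=2\kappa s\,\pi(R)+\Gamma s\,\sigma_g(t)+O(\tau^2s). \tag{3.9}$$

*Step 3: summation.* The filler streams contribute $O(\varepsilon s)$ to $\Lambda$, $D$ and $W$. By (3.7) and (3.8), the left side of (b) is $O(\tau s)$.

Let $X^u$ be the population of the unit. Since $R(0)=1$, the workload of the unit is $y\big(\sum_lR(a_l)+X^u-6m\big)$. Under (a),
$$Y=X^u-\lfloor3\kappa s\rfloor-S_{j_0}+2b, \tag{3.10}$$
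so $X^u-6m=Y+O(\varepsilon s)$. By (3.7) and (3.9), the left side of (c) is $O(\tau^2s)$. A small fixed $\tau$ now gives (b) and (c). $\square$

On $\mathcal G_t$ the unit has at least as many slots as servers. It follows that, on this event,
$$(2b-Y)^+\text{ unreserved servers are idle, and }(Y-2b)^+\text{ nondiverted customers wait.} \tag{3.11}$$
By (3.4), (3.5) and (3.10), on $\mathcal G_t$ we also have
$$Y^-\le5\varepsilon s,\qquad\text{and a dummy can be added only if }Y^-\ge\varepsilon s. \tag{3.12}$$

### 3.4. Finalizing the proof

The next lemma shows that the failures of $\mathcal G_t$ are too rare to matter.

**Lemma 3.4.** *Let $V$ be regular, and suppose that $\mathcal DV\le-d$ on $\mathcal G_t\cap\{V>0\}$, where $c\le d\le n$. Then, for $x>0$,*
$$\langle V\ge x\rangle\le2e^{-cxd/n}+Cn\langle\mathcal G^c\rangle,\qquad \langle(V^+)^2\rangle\le Cn^2.$$

*Proof.* Take $0<\alpha\le1$ and $1<K\le\infty$. Let $f(0)=0$ and $f'(u)=\min(e^{\alpha u^+},K)-1$, and put $E=f'(V)+1$. By (3.1),
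$$\mathcal Df(V)\le-d(E-1)+Cn\alpha E+CnE\,1_{\mathcal G^c}.$$
Since $f\ge0$, if $\alpha$ is at most a small multiple of $d/n$ we get
$$\tfrac34\langle E\rangle\le1+Cn\langle E\,1_{\mathcal G^c}\rangle. \tag{3.13}$$
The choices $\alpha=cd/n$ and $K=e^{\alpha x}$ give the first assertion.

For the second, take $\alpha=c/n$ and $K=\infty$. By regularity, the conditional expectation of $e^{2\alpha|V(t)-V(t-L)|}$ given $\mathcal F_{t-L}$ is at most $e^{CL}\le n^C$. The Cauchy–Schwarz inequality and Lemma 3.3 yield
$$\mathbb E\big[E(t)1_{\mathcal G_t^c}\big]\le Cn^Ce^{-cs^2/n}\,\mathbb E\,E(t-L),\qquad t\ge L .$$
So the last term of (3.13) is at most $\langle E\rangle/4$. Hence $\langle e^{cV^+/n}\rangle\le2$. $\square$

*Proof of Proposition 3.1.*

*Step 1: the workload.* All service is along basic activities. By (3.12), on $\mathcal G_t$ dummies are added at rate $O(s)1\{Y^-\ge\varepsilon s\}=O(Y^-/\varepsilon)$. The computation in (3.2), together with (3.11), gives
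$$\mathcal DV_0\le-\Delta/y+C_1b+C_1Y^-/\varepsilon\quad\text{on }\mathcal G_t, \tag{3.14}$$
where $C_1$ does not depend on $\varepsilon$. Fix $\varepsilon$ as in Lemma 3.3, and so small that $25C_1\varepsilon/\Gamma\le\Gamma\tau/8$. Define the regular process
$$V=V_0+\frac{C_1}{\Gamma\varepsilon s}\min(Y^-,5\varepsilon s)^2-\frac{\Gamma\tau s}4 .$$
Its middle term is at most $\Gamma\tau s/8$.

Suppose that $\mathcal G_t$ holds and $V>0$, so that $V_0>\Gamma\tau s/8$. If $Y\le0$, then (c) shows that some charge is positive. The signal is low, so some group is in mode $-1$ and none is in mode $1$. By (b), $D\le\Lambda-\Gamma s/2$, and therefore
$$\mathcal D\big[\min(Y^-,5\varepsilon s)^2\big]\le-\Gamma sY^-+Cn.$$
If $Y>0$, this inequality is trivial. Combining it with (3.14) gives
$$\mathcal DV\le-\Delta/y+C(b+n/s)\quad\text{on }\mathcal G_t\cap\{V>0\}.$$

Take $b=\lceil c_1\Delta\rceil$ with $c_1$ small, and take $C_*$ large. Since $1\le n/s\le\Delta/C_*$, the right side is at most $-\Delta/(2y)$. Let $\mathcal B=\{V_0>\Gamma\tau s/2\}$. Lemma 3.4 gives
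$$\langle\mathcal B\rangle\le\langle V\ge\Gamma\tau s/4\rangle\le Ce^{-cs\Delta/n},\qquad \langle W^2\rangle\le Cn^2. \tag{3.15}$$

*Step 2: the number of customers.* On $\mathcal G_t\cap\mathcal B^c\cap\{Y\ge b\}$, property (c) shows that every charge is less than $\tau$. The signal is high, so two groups are in mode $1$. By (b), $D\ge\Lambda+\Gamma s/2$. Everywhere on $\mathcal G_t$ we have $|D-\Lambda|\le4\Gamma s$.

For an integer $r\ge b$, the relation $\langle\mathcal D(Y-r)^+\rangle\ge0$ now yields
$$\Big(\Lambda+\frac{\Gamma s}2\Big)\langle Y\ge r+1\rangle\le\Lambda\langle Y\ge r\rangle+Cs\langle\mathcal B\rangle+Cn\langle\mathcal G^c\rangle.$$
Iterating from $r=b$ to $r=2b-1$, we obtain
$$\langle Y\ge2b\rangle\le e^{-csb/n}+C\langle\mathcal B\rangle+Cn\langle\mathcal G^c\rangle\le Ce^{-cs\Delta/n}.$$
By (3.11) and Lemma 3.3, the same bound holds for the fraction of time in which a nondiverted customer waits.

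*Step 3: diverted customers.* The workload $W_i'$ of the diverted class-$i$ customers satisfies
$$\mathcal DW_i'\le Cn1_{\mathcal G^c}-c\,1\{W_i'>0\}.$$
Thus $\langle W_i'>0\rangle\le Cn\langle\mathcal G^c\rangle$, and Lemma 3.4 gives $\langle W_i'^2\rangle\le Cn^2$. Since $Q\le C(W+\sum_iW_i')$, both bounds on $Q$ follow.

*Step 4: transfers.* Let $\Phi$ equal $(Y^+)^2$ while the signal is low and $0$ while it is high. Let $A(t)$ count the switches from low to high. The process $\Phi+b^2A$ has the increments of $(Y^+)^2$ while the signal is low, and is constant otherwise. Its drift is at most $C(bs+n)+Cbn1_{\mathcal G^c}$. Hence the signal switches at a long-run rate of at most
$$C(s/b+n/b^2)\le Cs/\Delta.$$

Between consecutive signal switches or ends of epochs, each group changes mode at most once. Rankings and changes of role occur at a bounded rate. Each change of requests causes at most $6m$ transfers.

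Apart from changes of requests, an arrival or completion changes each $S_j$ and the occupancy of the slots by a bounded amount. The assignment rules can then be restored with a bounded number of transfers. The transfer rate is therefore at most $C(n+s+s^2/\Delta)$, which is at most $Cs^2/\Delta$ by (3.3). $\square$

*Proof of the upper bounds in Theorems 2.4 and 2.5.* For Theorem 2.4(1), take $s=n$ and use $\langle Q\rangle^2\le\langle Q^2\rangle\langle Q>0\rangle$. For Theorem 2.5, let $k_0\ge1$ be the constant in the transfer bound of Proposition 3.1, and take $s=\min\{n,(kn\Delta/k_0)^{1/2}\}$. In both cases the bound on the fraction of time is trivial when $s\Delta<C_*n$.

For Theorem 2.4(2) we may assume $\Delta\ge\sqrt n$. Let $\psi$ solve (2.2) with $\theta_j\equiv\Delta$. Give each basic activity $e$ its own Poisson stream of rate $\mu_e\psi_e$ and its own $N_e=\lfloor\psi_e+\Delta/I\rfloor$ servers. Keep its customers in a list and serve the first $N_e$. Insert an arrival that finds $x$ customers uniformly among the first $\min(x+1,N_e)$ positions.

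This is a symmetric queue. The stationary distribution of its population depends on the service law only through the mean ([14], Section 3.3, and [7]), and is thus that of the $M/M/N_e$ queue with offered load $\psi_e$. If $P$ is a Poisson variable with mean $\psi_e$, the long-run fraction of time with more than $N_e$ customers is at most
$$\frac{\psi_e}{N_e-\psi_e}\cdot\frac{\mathbb P(P=N_e)}{\mathbb P(P\le N_e)}\le C\frac{\sqrt n}{\Delta}e^{-c\Delta^2/n},$$
by Stirling's formula. Sum over $e$. $\square$

## 4. Proof of the lower bounds

Fix an arbitrary policy. All processes again refer to the original model, and $W$ and $U$ satisfy (3.2). By (2.3), the number of idle servers and the number of customers on nonbasic activities are at most $CU$.

### 4.1. A bound for all networks

Let $\bar w=\max_iy_i\sup R_i$ and $w_1=2\bar wN$. Since $W\le\bar w(Q+N)$,
$$W>w_1\quad\text{implies}\quad Q>N. \tag{4.1}$$

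**Lemma 4.1.** *We have $\langle W>w_1\rangle\ge ce^{-C\Delta}$ and $\langle U\,1\{W\le w_1\}\rangle\le\Delta+C$.*

*Proof.* Let $w_2=w_1+\bar w$. Take $f'(x)=e^{\alpha x}$ on $[0,w_2]$. Let $f'$ decrease linearly to $0$ on $[w_2,w_2+n]$ and vanish afterwards, so that $f$ is bounded.

If $W\le w_1$, all jumps stay in the region where $f$ is convex, and arrivals alone contribute at least $c_1n\alpha e^{\alpha W}$ to the second-order term, for some $c_1>0$. With $\alpha=(\Delta+1)/(c_1n)$ this gives $\mathcal Df(W)\ge1$. If $W>w_1$, then $\mathcal Df(W)\ge-(\Delta+C)e^{\alpha w_2}$. The first assertion follows from $\langle\mathcal Df(W)\rangle=0$.

For the second, take $\alpha=0$. Then $\mathcal Df(W)\ge U1\{W\le w_1\}-\Delta-C$. $\square$

Lemma 4.1 and (4.1) prove both lower bounds of Theorem 2.4(1).

### 4.2. Networks that are not storing

Assume that the network is not storing. Root the tree at any pool, and let $\psi$ solve (2.2) with $\theta_j=0$ away from the root. Put $x_i=\sum_j\psi_{ij}$ and
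$$\hat W=n^{-1/2}\Big(W-\sum_iy_ix_i\pi_i(R_i)\Big).$$
The next lemma says that a large deviation of the workload can only come from recent queueing or recent loss of capacity.

**Lemma 4.2.** *There are $c_0>0$ and a process $\eta\ge0$ such that, with*
$$\xi(t)=n^{-1/2}\int_0^te^{-c_0(t-t')}\big(Q(t')+U(t')\big)\,dt',$$
*we have*
$$n^{-1/2}\sum_i|X_i-x_i|+|\hat W|\le C\xi+\eta, \tag{4.2}$$
$$\langle\eta\,1\{\eta>x\}\rangle\le Ce^{-cx^2},\qquad 0\le x\le\sqrt n. \tag{4.3}$$

*Proof.* Fix a class $i$ and write $\mu=\mu_{i,\mathrm{pa}(i)}$. For $\varphi\in\{1,R_i\}$ let
$$\varphi_t(a)=\varphi(a+\mu t)\frac{\bar F_i(a+\mu t)}{\bar F_i(a)},\qquad \mathcal A\varphi_t=\varphi_t'-h_i\varphi_t .$$
Then $\mathcal A\varphi_t(a)=(\varphi\bar F_i)'(a+\mu t)/\bar F_i(a)$ and $\partial_t\varphi_t=\mu\mathcal A\varphi_t$. By (2.1), both $|\varphi_t|$ and $|\mathcal A\varphi_t|$ are at most $Ce^{-ct}$.

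Let $a_l$ and $v_l$ be the ages and speeds of the class-$i$ customers, with $v_l=0$ for those waiting. Computing the drift of $t'\mapsto\sum_l\varphi_{t-t'}(a_l(t'))$ gives
$$\sum_l\varphi(a_l(t))=\lambda_i^n\int_0^t\varphi_{t'}(0)\,dt'+\int_0^t\sum_l(v_l(t')-\mu)\,\mathcal A\varphi_{t-t'}(a_l(t'))\,dt'+M(t). \tag{4.4}$$
For fixed $t$, the variable $M(t)$ is the terminal value of a martingale whose jumps at time $t'$ are at most $Ce^{-c(t-t')}$ and occur at rate at most $Cn$. The exponential martingale bound therefore gives
$$\mathbb E\,e^{u|M(t)|/\sqrt n}\le2e^{Cu^2} \tag{4.5}$$
uniformly in $t$, for $u\ge0$ up to any fixed multiple of $\sqrt n$. The first term on the right of (4.4) is $\lambda_i^n\pi_i(\varphi)/\mu+O(ne^{-ct})$.

Since the network is not storing, one of two cases occurs.

*Case 1: all basic speeds of class $i$ equal $\mu$.* Then $\lambda_i^n/\mu=x_i$ and $\sum_l|v_l-\mu|\le C(Q+U)$.

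*Case 2: $F_i$ is exponential.* Then $\varphi=1$, and $\mathcal A\varphi_t=-e^{-\mu t}$ does not depend on the age. Moreover,
$$\lambda_i^n-\sum_l(v_l-\mu)=\mu x_i-\sum_{j:\,\mathrm{pa}(j)=i}(\mu_{ij}-\mu)(\Psi_{ij}-\psi_{ij})+O(Q+U).$$
Count the servers and customers in the subtree rooted at such a pool $j$, and compare with (2.2). This gives
$$|\Psi_{ij}-\psi_{ij}|\le\sum_{i'\text{ below }i}|X_{i'}-x_{i'}|+C(Q+U).$$

In both cases, (4.4) yields
$$\Big|\sum_l\varphi(a_l(t))-x_i\pi_i(\varphi)\Big|\le C\int_0^te^{-c(t-t')}\Big(Q+U+\sum_{i'\text{ below }i}|X_{i'}-x_{i'}|\Big)dt'+|M(t)|+Cne^{-ct}.$$

Now use induction from the leaves, reducing $c$ at each step. We obtain (4.2). The process $\eta$ is a finite sum of constant multiples of the processes $|M|/\sqrt n$ and of their convolutions with decaying exponentials, plus a deterministic term that vanishes as $t\to\infty$.

By the inequalities of Jensen and Hölder, (4.5) gives $\mathbb Ee^{u\eta(t)}\le Ce^{Cu^2}$ for $0\le u\le\sqrt n$ and all large $t$. Chernoff's bound yields (4.3). $\square$

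*Proof of the lower bound in Theorem 2.4(2).* Put
$$\beta=\max(1,\Delta/\sqrt n),\qquad \chi=1\{Q>0\},\qquad \hat U=n^{-1/2}U\,1\{W\le w_1\}.$$
By Lemma 4.1, $\langle\hat U\rangle\le2\beta$.

*Step 1: a bound on $\xi$.* We have $Q=\sum_iX_i-N+\sum_jZ_j$ and $\sum_ix_i\le N$. So (4.2) gives $Q/\sqrt n\le C\chi(\xi+\eta)+CU/\sqrt n$.

If $W>w_1$, then $\chi=1$ and $\hat W\ge c\sqrt n$. In that case $U/\sqrt n\le C\sqrt n\le C\chi(\xi+\eta)$. It follows that, for some constant $C_2$,
$$\dot\xi\le-c_0\xi+C_2\hat U+C_2\chi(\xi+\eta).$$
For $K>0$, the process $\ell=K\log(1+\xi/K)\ge0$ thus satisfies
$$\dot\ell\le-\tfrac12c_0K\,1\{\xi\ge K\}+C_2\hat U+C_2\chi(K+\eta). \tag{4.6}$$
Take $K$ to be a large constant multiple of $\beta$. Then $c_0K\ge4C_2\beta$, and averaging (4.6) gives
$$\langle\xi\ge K\rangle\le\tfrac14+C\langle\chi\rangle. \tag{4.7}$$

*Step 2: a process that drifts upward unless there is a queue.* Let $V=\hat W-\ell/C_2$. By (3.2), (4.6) and (4.2), for some $C_3\ge1$,
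$$\mathcal DV\ge-\beta+2\beta\,1\{\xi\ge K\}-\chi(K+\eta),\qquad |V|\le C_3\xi+\eta. \tag{4.8}$$
Let $x=C_4\beta$, where $C_4$ will be large and in particular $x\ge\max(C_3K,2\beta)$. Since $\Delta=o(n)$, we have $x\le\sqrt n$ for large $n$. By (4.8),
$$|V|\ge2x\ \text{ and }\ \eta\le x\quad\text{imply}\quad\xi\ge K. \tag{4.9}$$

Choose a bounded increasing function $f$ with
$$f'(u)=e^{\alpha(u-3x)}\quad(u\le3x),\qquad f'(u)=e^{-\rho(u-3x)}\quad(u\ge3x).$$
The jumps of $V$ are those of $\hat W$. When $V\le2x$, they stay in the region where $f$ is convex, and arrivals make the second-order term at least $c\alpha f'(V)$. Take $\alpha$ to be a constant multiple of $\beta$, independent of $C_4$, so that this is at least $2\beta f'(V)$.

Everywhere $f''\ge-\rho f'$, and for large $n$ the function $f'$ changes by a factor of at most $2$ over a jump. So, for a small constant $\rho$, the second-order term is always at least $-f'(V)/2$. Using (4.8), (4.9) and $f'\le1$, we get in all cases$$\mathcal Df(V)\ge\tfrac12f'(V)-2\beta\,1\{\eta>x\}-\chi(K+\eta).$$

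*Step 3: averaging.* By (4.3), the last inequality gives
$$\tfrac12\langle f'(V)\rangle\le2x\langle\chi\rangle+Ce^{-cx^2}.$$
On the other hand, (4.7) and (4.9) give
$$\langle f'(V)\rangle\ge e^{-5\alpha x}\big\langle|V|\le2x\big\rangle\ge e^{-5\alpha x}\Big(\tfrac34-C\langle\chi\rangle-Ce^{-cx^2}\Big).$$
The constants here do not depend on $C_4$. Also $x^2=C_4^2\beta^2$, whereas $\alpha x\le CC_4\beta^2$. For a large fixed $C_4$, the terms $Ce^{-cx^2}$ are therefore at most $e^{-5\alpha x}/8$. We conclude that $\langle\chi\rangle\ge ce^{-C\beta^2}$. This completes the proof of Theorem 2.4. $\square$

### 4.3. The number of transfers

*Proof of the lower bound in Theorem 2.5.* If $\Delta<1$, Lemma 4.1 already gives $p^n(k)\ge c$. So let $\Delta\ge1$, and consider a policy with transfer rate at most $kn$ and $\langle Q>0\rangle\le1/4$. It suffices to show that $\Delta^3\ge cn/k$.

Let $Y=\sum_iX_i-N$, and let $B=\mathcal DY$, which is $\Lambda$ minus the total completion rate. The process $B$ changes by at most $C$ at each completion, transfer or start of service. Between these, $|\dot B|\le Cn$, because the hazard rates are Lipschitz. The number of starts is at most the number of arrivals plus the number of transfers. Therefore
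$$\text{the expected total variation of }B\text{ grows at a long-run rate of at most }Ckn. \tag{4.10}$$

If $Q=0$, then $W\le w_1$ and $|Y|\le CU$. By Lemma 4.1 and Markov's inequality, $\langle|Y|\le w\rangle\ge1/2$ for some $w=C\Delta\ge1$.

*Step 1: confining $Y$ requires a large drift.* Let $f$ be even, with $f'(u)=u/w^2$ on $[0,2w]$. Let $f'$ decrease linearly to $0$ on $[2w,Kw]$, where $K\ge4$, and vanish afterwards. By (3.1),
$$\mathcal Df(Y)\ge-\frac2w|B|\,1\{|Y|\le Kw\}+\frac{\Lambda}{2w^2}1\{|Y|\le w\}-\frac{Cn}{Kw^2}.$$
Fix a large $K$ and average. We find a constant $c_2>0$ such that
$$\big\langle|B|\,1\{|Y|\le Kw\}\big\rangle\ge2a,\qquad a=c_2n/w. \tag{4.11}$$

*Step 2: a large drift must often be reversed.* Let $g(u)=\max(-1,\min(1,u/a))$ and $\phi(u)=\arctan(u/(K'w))$, where $K'\ge K$. The process $g(B)\phi(Y)$ is bounded, and
$$d\big[g(B)\phi(Y)\big]=g(B(t-))\,d\phi(Y)+\phi(Y)\,dg(B).$$
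Hence (4.10) gives $\langle g(B)\,\mathcal D\phi(Y)\rangle\le Ckn/a$.

We have $ug(u)\ge(|u|-a)^+$. Also $\phi'\ge0$, with $\phi'\ge1/(2K'w)$ on $[-Kw,Kw]$, and $|\phi''|\le(K'w)^{-2}$. By (3.1) and (4.11),
$$\frac{a}{2K'w}-\frac{Cn}{(K'w)^2}\le\big\langle g(B)\,\mathcal D\phi(Y)\big\rangle\le\frac{Ckn}{a}.$$
For a large fixed $K'$ this reads $cn/w^2\le Ckw$. Thus $\Delta^3\ge cn/k$. $\square$

## 5. Final remarks

(a) The null controllability of [5, 6] uses activities, or forms of idling, that make $U$ positive. The departure rate rises for a while, but the lost capacity accumulates in the workload. Theorem 2.4(2) shows that this cannot improve the order of the long-run staffing requirement. In a storing network the same control over departures is available without loss. Long-run null controllability is therefore decided by Definition 2.3 and not by throughput sub-optimality.

(b) With two or more pools and generic speeds, an arbitrarily small departure from the exponential law changes the required spare capacity from order $\sqrt n$ to order $1$. The constants in our upper bounds deteriorate as $\Gamma\to0$. We have not tried to optimize them, and we make no claim about the system size at which the effect becomes visible.

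(c) The proofs use Poisson arrivals and Assumption 2.1, which excludes deterministic and heavy-tailed requirements. They also do not cover allocation problems with several solutions, or transfer budgets below $k_0n$. These cases remain open.
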